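\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{An elementary proof of the density of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\te}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

\section{Introduction} \label{sec:intro}

This note concerns a theorem of Fakhruddin \cite[Theorem 5.1]{fak}: if $\phi$
is a dominant self map of a projective variety over an algebraically closed
field, and $\phi^*L \te L^{-1}$ is ample for some line bundle $L$, then the
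periodic points of $\phi$ are Zariski dense. We give an elementary proof,
valid in every characteristic and with no restriction on the singularities
(Theorem \ref{thm:density}).

The proof in \cite{fak} lifts periodic points from a finite field, where,
following Poonen, they are obtained from Hrushovski's twisted Lang-Weil
estimate \cite{hrush}. Almost all of the difficulty lies in that estimate.
Varshavsky \cite{var} found a much shorter proof of the part of it which is
needed (see also \cite{sv}), using de Jong's alterations, intersection theory,
the Grothendieck-Lefschetz trace formula and Deligne's purity theorem.
One may also count the fixed points of the composite of $\phi$ with a power of
Frobenius by Fujiwara's trace formula \cite{fujiwara}, as is done for another
purpose in \cite{shud}, but this again rests on $\ell$-adic cohomology.
An elementary argument for polynomial maps of affine space is due to Borisov
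and Sapir \cite{bs}.

We avoid counting points altogether. Let $\psi$ be the composite of $\phi$ with
a high power of Frobenius, and consider linear operators $T$ on the function
field which satisfy $T(\psi^*(a)f) = aT(f)$. In Section \ref{sec:1} we show
that if all the fixed points of $\psi$ lie on a hyperplane section, then any
such operator which suitably lowers the order of poles has trace $0$ on a space
of global sections, because $\Tr(\alpha\beta) = \Tr(\beta\alpha)$.
In Section \ref{sec:2} we write down one whose trace is $1$. Apart from
normalisation, the only substantial input in these two sections is that proper
morphisms preserve coherence; neither higher cohomology nor the classical
Lang-Weil estimate is used. Section \ref{sec:3} contains the passage to an
arbitrary field, which is essentially that of \cite{fak}.

\section{} \label{sec:1}

In this section $X$ is a normal, geometrically integral projective variety of
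dimension $g>0$ over $\Fq$, with function field $K$, and all morphisms are over
$\Fq$. By a divisor we mean a Cartier divisor. Since $X$ is normal, the divisors
form a subgroup $\Div(X)$ of the free abelian group of Weil divisors. We put
\[
V(D) = H^0(X,\mc{O}(D)) = \{f \in K^* \ | \ \dv(f) + D \geq 0\} \cup \{0\}.
\]
This is a finite dimensional $\Fq$-vector space, and $V(0) = \Fq$. Any proper
closed subset of $X$ lies in the support of an effective very ample divisor,
so any Weil divisor is bounded above by such a divisor.

Let $F:X \to X$ be the $q$-th power Frobenius. It commutes with all self maps
of $X$, and $F^*f = f^q$, $F^*D = qD$. Fixed points and periodic points are
always taken in $X(\Fbar)$.

Let $\psi:X \to X$ be a dominant morphism. A \emph{$\psi$-operator} is an
$\Fq$-linear map $T:K \to K$ such that
\[
T(\psi^*(a)f) = a\,T(f) \qquad \text{for all } a,f \in K.
\]
Given divisors $A$ and $B$, we say that $T$ has \emph{type $(A,B)$} if
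\[
T\bigl(V(A + \psi^*D)\bigr) \subset V(B + D) \qquad \text{for all } D \in \Div(X).
\]
It is immediate that if $T$ is a $\psi$-operator of type $(A,B)$ and $T'$ is a
$\psi'$-operator of type $(B,B')$, then $T' \circ T$ is a
$(\psi' \circ \psi)$-operator of type $(A,B')$.

\begin{lem} \label{lem:type}
For any $\psi$-operator $T$ and any divisor $A$, there is an effective divisor
$B$ such that $T$ has type $(A,B)$.
\end{lem}

\begin{proof}
The sheaf $\psi_*\mc{O}(A)$ is coherent because $\psi$ is proper, and $T$
defines an $\mc{O}_X$-linear map from it to the constant sheaf $K$. Cover $X$ by
finitely many affine open sets, choose finitely many generators of the image on
each, and let $B \geq 0$ bound all their poles. Then the image lies in
$\mc{O}(B)$. If $f \in V(A + \psi^*D)$ and $d$ is an equation for $D$ on an open
set $W$, then $\psi^*(d)f$ is a section of $\psi_*\mc{O}(A)$ over $W$, so
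$d\,T(f)$ is a section of $\mc{O}(B)$ over $W$. Hence $T(f) \in V(B+D)$.
\end{proof}

The next result is our criterion for the existence of a fixed point. The idea
is that if $1 = \sum_i b_i(a_i - \psi^*a_i)$, then
$T = \sum_i \bigl((Tb_i)a_i - a_i(Tb_i)\bigr)$ is a sum of commutators. To keep
all the traces finite dimensional we use a graded form of this identity.

\begin{prop} \label{prop:trace}
Let $\phi:X \to X$ be a dominant morphism and let $\psi = \phi \circ F^m$ with
$m \geq 1$. Let $H$ be an effective very ample divisor, $N$ any divisor and $T$ a
$\psi$-operator of type $(N+H,N)$. If the trace of $T$ on $V(N)$ is non-zero,
then $\psi$ has a fixed point outside the support of $H$.
\end{prop}

\begin{proof}
Put $Q = q^m$. Inside the group algebra of $\Div(X)$ over $K$, whose basis we
write as $z^D$, consider the subring
\[
R = \bigoplus_{D \in \Div(X)} V(D)\,z^D
\]
and its element $h = z^H$. The formula
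$\phi^*(fz^D) = \phi^*(f)z^{\phi^*D}$ defines a ring endomorphism of $R$, and
likewise for $\psi$. These two endomorphisms commute, and
$\psi^*r = \phi^*(r^Q)$ for all $r \in R$. Let $J$ be the ideal generated by all
the elements $r - \psi^*r$; it satisfies $\phi^*(J) \subset J$. We shall show
first that $h \notin J$, and then that $h \in J$ if there is no fixed point
outside the support of $H$.

\vspace{2mm}
\underline{$h \notin J$}.
The map $D \mapsto \psi^*D - D$ is injective on $\Div(X)$: if $\psi^*D = D$ then
$D = Q^j(\phi^j)^*D$ is divisible by $Q^j$ for all $j$, so $D = 0$. We may
therefore define an $\Fq$-linear form $\tau$ on $R$ as follows. For
$f \in V(E)$, put
\[
\tau(fz^E) = \Tr\bigl(u \mapsto T(fu) \ \big| \ V(N+D)\bigr)
\quad \text{if } E = H + \psi^*D - D,
\]
and put $\tau(fz^E) = 0$ if $E$ is not of this form. The trace makes sense since
$fu \in V(N+H+\psi^*D)$, which $T$ maps into $V(N+D)$. Taking $D=0$ and $f=1$,
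we see that $\tau(h) \neq 0$ by hypothesis.

It suffices to prove that $\tau$ vanishes on $J$, i.e.~that
\begin{equation} \label{eq:comm}
\tau\bigl(ab\,z^{A+B}\bigr) = \tau\bigl(\psi^*(a)b\,z^{\psi^*A+B}\bigr)
\qquad \text{for } a \in V(A),\ b \in V(B).
\end{equation}
Now $A + B = H + \psi^*D - D$ if and only if
$\psi^*A + B = H + \psi^*(D+A) - (D+A)$. If there is no such $D$, both sides of
\eqref{eq:comm} are zero. Otherwise we have linear maps
\begin{align*}
\alpha&:V(N+D) \to V(N+D+A), & u &\mapsto au,\\
\beta&:V(N+D+A) \to V(N+D), & u &\mapsto T(bu).
\end{align*}
The left hand side of \eqref{eq:comm} is $\Tr(\beta\alpha)$, and since
$T(\psi^*(a)bu) = aT(bu)$ the right hand side is $\Tr(\alpha\beta)$. So the two
are equal.

\vspace{2mm}
\underline{$h \in J$ if all fixed points lie on $H$}.
Let $W$ be the complement of the support of $H$, an affine variety, and let
$x_0,\ldots,x_e$ be a basis of $V(H)$. As $H$ is very ample, the common zeros of
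the sections
\[
\delta_{ij} = x_i\,\psi^*(x_j) - x_j\,\psi^*(x_i)
\]
of $\mc{O}(H + \psi^*H)$ are exactly the fixed points of $\psi$. There are none
in $W$, so $1 = \sum b_{ij}\delta_{ij}$ for some sections $b_{ij}$ of
$\mc{O}(-H-\psi^*H)$ over $W$. For large $n$ all the $b_{ij}$ lie in
$V((n-1)H - \psi^*H)$, and then in $R$ we have
\[
h^n = \sum \bigl(b_{ij}z^{(n-1)H - \psi^*H}\bigr)\bigl(\delta_{ij}z^{H+\psi^*H}\bigr).
\]
With $y_i = x_iz^H$, the second factor is
$y_i\psi^*y_j - y_j\psi^*y_i \equiv y_iy_j - y_jy_i = 0$ modulo $J$.
Thus $h^n \in J$. Finally, choosing $j$ with $Q^j \geq n$ and using
$\phi^*(J) \subset J$, we get
\[
h \equiv (\psi^*)^j(h) = (\phi^*)^j\bigl(h^{Q^j}\bigr) \equiv 0 \pmod{J}. \qedhere
\]
\end{proof}

\section{} \label{sec:2}

We now construct an operator to which Proposition \ref{prop:trace} applies.
This gives the following result, in which no ampleness is assumed.

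\begin{prop} \label{prop:finite}
Let $X$ be a geometrically integral projective variety over $\Fq$,
$\phi:X \to X$ a dominant morphism and $U \subset X$ a non-empty open subset.
Then for all large $m$ the map $\phi \circ F^m$ has a fixed point in
$U(\Fbar)$. Any such point is periodic for $\phi$.
\end{prop}

The last assertion is clear: if $\phi F^m(x) = x$ and $x \in X(\mathbb{F}_{q^r})$,
then $\phi^r(x) = \phi^rF^{mr}(x) = x$. For the first, the case of a point is
trivial, and we may replace $X$ by its normalisation, to which $\phi$ lifts. So
we keep the assumptions and notation of Section \ref{sec:1}.

\begin{lem} \label{lem:indep}
If $v_1,\ldots,v_s \in K$ are linearly independent over $\Fq$, then they are
linearly independent over $K^{q^l}$ for all large $l$.
\end{lem}

\begin{proof}
A non-zero element of $\bigcap_l K^{q^l}$ has divisor divisible by every $q^l$,
so it lies in $V(0) = \Fq$. By induction on $s$, we may assume that
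$v_1,\ldots,v_{s-1}$ are independent over $K^{q^{l_0}}$. If the lemma fails, then
for every $l \geq l_0$ we can write $v_s = \sum_{i<s} c_iv_i$ with
$c_i \in K^{q^l}$. By uniqueness the $c_i$ do not depend on $l$, so they lie in
$\Fq$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}.]
The operator will be a composite of two others. The first projects $V(3H)$
onto the constants, but we have no control over the poles it creates. The second
removes these poles and leaves the constants unchanged.

\vspace{2mm}
\underline{The choice of $H$}.
Since $\Fq$ is perfect, $K$ has a separating transcendence basis
$t_1,\ldots,t_g$ over $\Fq$. The monomials $t^{\nu}$ with $0 \leq \nu_i < q$ then
form a basis of $K$ over $K^q$, and
\[
C\Bigl(\sum_{\nu} f_{\nu}^q\,t^{\nu}\Bigr) = f_0
\]
defines an $F$-operator. For $\mu \in \Z^g$, it sends $t^{\mu}$ to $t^{\mu/q}$ if
$\mu \in q\Z^g$, and to $0$ otherwise. By Lemma \ref{lem:type}, $C$ has type
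$(0,G)$ for some $G$. Fix an effective very ample divisor $H \geq G$ whose support
contains $X - U$ and all the zeros and poles of the $t_i$. For any $D$ we have
\[
C\bigl(V(2H + qD)\bigr) \subset C\bigl(V(q(H+D))\bigr) \subset V(G+H+D) \subset V(2H+D).
\]
So $C$ has type $(2H,2H)$, and hence so does the $F^n$-operator $C^n$ for every
$n \geq 1$.

\vspace{2mm}
\underline{The first operator}.
Let $v_1 = 1,v_2,\ldots,v_s$ be a basis of $V(3H)$. Choose $l \geq 1$ as in
Lemma \ref{lem:indep} and let $\psi_0 = \phi \circ F^l$. Since
$\psi_0^*(K) \subset K^{q^l}$, the $v_i$ are independent over $\psi_0^*(K)$, so
there is a $\psi_0^*(K)$-linear form $K \to \psi_0^*(K)$ sending $v_1$ to $1$ and
the other $v_i$ to $0$. Composing it with the inverse of $\psi_0^*$ gives a
$\psi_0$-operator $S$ with
\[
S(1) = 1, \qquad S(v_i) = 0 \quad (i>1).
\]
By Lemma \ref{lem:type}, $S$ has type $(4H,B)$ for some effective divisor $B$.

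\vspace{2mm}
\underline{The second operator}.
Let $W$ be the complement of the support of $H$; the $t_i$ are units on $W$.
A component of $B$ which meets $W$ has dimension $g-1$, so some non-zero
polynomial in $t_1,\ldots,t_g$ vanishes on it. Taking a product of powers of such
polynomials and dividing by one of the terms of the product, we get a Laurent
polynomial $w \in \Fq[t_1^{\pm 1},\ldots,t_g^{\pm 1}]$ with constant term $1$ such
that $\dv(w) \geq B$ on $W$. For all large $n$ we then have
\[
C^n(w) = 1 \qquad \text{and} \qquad \dv(w) \geq B - q^nH .
\]
By the inequality, multiplication by $w$ maps $V(B + q^nD)$ into
\[
V(q^n(H+D)) \subset V(2H + q^n(H+D)),
\]
and $C^n$ maps the last space into $V(3H+D)$. Thus $f \mapsto C^n(wf)$ is an
$F^n$-operator of type $(B,3H)$ which sends $1$ to $1$.

\vspace{2mm}
It follows that for all large $n$,
\[
T(f) = C^n\bigl(w\,S(f)\bigr)
\]
is a $(\phi \circ F^{l+n})$-operator of type $(4H,3H)$ with $T(v_1) = v_1$ and
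$T(v_i) = 0$ for $i>1$. Its trace on $V(3H)$ is $1$. Proposition \ref{prop:trace},
with $N = 3H$, gives a fixed point of $\phi \circ F^{l+n}$ in $W \subset U$.
\end{proof}

\begin{rem}
Hrushovski's theorem gives more than this: it applies to correspondences on
arbitrary varieties and it estimates the number of solutions. We do not reprove
it, and we recover \cite[Proposition 5.5]{fak} only for projective varieties.
That is the only case needed below.
\end{rem}

\section{} \label{sec:3}

It remains to lift periodic points from a finite field. This is the only place
where the line bundle plays a role.

\begin{thm}[Fakhruddin] \label{thm:density}
Let $\phi$ be a dominant self map of a projective variety $X$ over an
algebraically closed field $k$. Suppose that $\phi^*L \te L^{-1}$ is ample for
some line bundle $L$ on $X$. Then every non-empty Zariski open subset $U$ of $X$
contains a point of $X(k)$ which is periodic for $\phi$.
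\end{thm}

\begin{proof}
For $n \geq 1$ we have
\begin{equation} \label{eq:ample}
(\phi^n)^*L \te L^{-1} \cong \bigotimes_{i=0}^{n-1} (\phi^i)^*(\phi^*L \te L^{-1}).
\end{equation}
The factor with $i=0$ is ample and each of the others has a globally generated
power, so this bundle is ample. Being proper and dominant, $\phi$ is surjective,
so it permutes the irreducible components of $X$. Replacing $\phi$ by an iterate
and $X$ by a component which meets $U$, we may assume that $X$ is irreducible,
say of dimension $g$. Shrinking $U$, we may assume that it is smooth.

By the usual spreading out results \cite[\S\S 8, 9, 17.7]{ega}, $X$, $\phi$, $L$
and $U$ are obtained by base change from the following data over a finitely
generated subring $\Lambda$ of $k$: a projective $\Lambda$-scheme $\mf{X}$ with
geometrically integral fibres; a surjective $\Lambda$-morphism
$\Phi:\mf{X} \to \mf{X}$; a line bundle $\mf{L}$ with
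$\Phi^*\mf{L} \te \mf{L}^{-1}$ ample on every fibre; and an open subscheme
$\mf{U}$ which is smooth of relative dimension $g$ and meets every fibre.

Let $s$ be a closed point of $\Spec \Lambda$. Its residue field is finite, so by
Proposition \ref{prop:finite} the fibre $\mf{U}_s$ contains a periodic geometric
point, of period $n$ say. Let $x \in \mf{U}$ be the underlying closed point. It lies
on the closed subscheme $Z \subset \mf{X}$ which is the inverse image of the
diagonal under $(\mathrm{id},\Phi^n)$. The fibre $Z_s$ is finite, because it is
projective and the restriction of $(\Phi^n)^*\mf{L} \te \mf{L}^{-1}$ to it is
trivial and also, as in \eqref{eq:ample}, ample.

Since $\mf{U}$ is smooth over $\Lambda$, we have
$\dim \mc{O}_{\mf{X},x} = \dim \Lambda_s + g$, and the diagonal of
$\mf{U} \times_{\Lambda} \mf{U}$ is locally defined by $g$ equations. So $Z$ is
defined by $g$ equations near $x$, and by Krull's theorem there is a prime ideal
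$\mathfrak{q}$ of $\mc{O}_{Z,x}$ with
$\dim \mc{O}_{Z,x}/\mathfrak{q} \geq \dim \Lambda_s$. Let $\mathfrak{p}$ be its
inverse image in the local ring $\Lambda_s$. For a local homomorphism of
Noetherian local rings, the dimension of the target is at most the dimension of
the source plus that of the closed fibre \cite[Theorem 15.1]{mats}. As $Z_s$ is
finite, this gives
\[
\dim \Lambda_s \leq \dim \mc{O}_{Z,x}/\mathfrak{q} \leq \dim \Lambda_s/\mathfrak{p},
\]
and since $\Lambda$ is a domain, $\mathfrak{p} = 0$. Thus $\mathfrak{q}$ is a point
of $Z \cap \mf{U}$ lying over the generic point of $\Spec \Lambda$. The $k$-scheme
of finite type $(Z \cap \mf{U}) \times_{\Lambda} k$ is therefore non-empty, and any
of its $k$-points is a point of $U$ fixed by $\phi^n$.
\end{proof}

\begin{rem}
At no stage did we need to know that $\phi$ is finite. This is proved in
\cite[Lemma 5.6]{fak} by means of \'etale homology.
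\end{rem}

\vspace{2mm}
\emph{Acknowledgements.}
Several of the ideas used here are borrowed. Producing periodic points from an
equation twisted by Frobenius is Poonen's idea \cite[Proposition 5.5]{fak}. The
lifting argument of Section \ref{sec:3} is Fakhruddin's, carried out over the whole
base at once instead of over a sequence of discrete valuation rings; see also
Xie's lifting of isolated periodic points in \cite{xie}.
Proposition \ref{prop:trace} is a vanishing statement in the spirit of the mod $p$
trace formulas of Fulton \cite{fulton} and Anderson \cite{anderson}, and the use of
commutators comes from the proofs of Anderson's formula and of Taelman's variant
\cite{taelman}. The step from $h^n \in J$ to $h \in J$ is an algebraic form of the
known fact that the fixed point scheme of $\phi \circ F^m$ is \'etale
\cite[Lemma 2.6]{shud}. The operator $C$ is the Cartier operator written in
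coordinates, and its use to remove arbitrary poles is modelled on the construction
of test elements by Hochster and Huneke \cite{hh}. What I have not found in the
literature is the combination of these ideas to force the existence of a fixed
point in a given open set.

\end{document}
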